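\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Dmd}{\Diamond}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fU}{\mathfrak{U}}

\title{On Interpretations in Finitely Axiomatizable Modal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which modal logics are interpretable, by modal-to-modal translations, in finitely axiomatizable ones. We construct a single finitely axiomatizable normal extension of $\K\oplus\Dmd^3p\to\Dmd^2p$ that interprets every consistent recursively enumerable normal logic. We also prove that a consistent logic is decidable iff it is interpretable in a finitely axiomatizable Post complete congruential logic. These are modal counterparts of Higman's universal group and of the Boone--Higman conjecture, and the second result holds for arbitrary equational theories. The first result refutes Dvorkin's conjecture that interpretations preserve pretransitivity. We prove that conjecture for all extensions of wK4. Finally, we answer a question of Dvorkin by interpreting normal logics that are not finitely axiomatizable in K, GL, S4, and Grz.
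\end{abstract}

\section{Introduction}

Suppose that each modality $o$ of one modal language is assigned a formula $\alpha_o$ of another. Replacing every $o$ by $\alpha_o$ and keeping the Boolean connectives, we obtain a \emph{modal-to-modal translation} $\tau_\alpha$. A logic $\Lambda$ is \emph{interpretable} in a logic $\Lambda_0$ if, for some $\alpha$ and all $\varphi$,
\[
  \Lambda\vdash\varphi\;\Leftrightarrow\;\Lambda_0\vdash\tau_\alpha\varphi .
\]
This relation was studied in~\cite{Zol00,French10}. Dvorkin~\cite{Dvo} described the formulas that interpret normal logics in K, GL, S5, S4, and Grz, and asked which properties pass from $\Lambda_0$ to $\Lambda$. He asked about finite axiomatizability (Problem~5) and about general necessary conditions for interpretability (Problem~6). He also conjectured that a normal logic interpretable in a pretransitive normal logic is pretransitive.

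We consider the general question behind these problems: which logics are interpretable in a finitely axiomatizable logic? Questions of this kind have a long history in other areas:
\begin{itemize}
\item Higman~\cite{Hig61} proved that a finitely generated group embeds in a finitely presented group iff it is recursively presented. Moreover, one finitely presented group contains all such groups.
\item The Boone--Higman conjecture (see~\cite{BH74}) says that a finitely generated group has decidable word problem iff it embeds in a finitely presented simple group. A proof is announced in~\cite{OAI26}.
\item Kleene~\cite{Kle52} and Craig and Vaught~\cite{CV58} showed that a recursively enumerable (r.e.) first-order theory of finite signature without finite models has a finitely axiomatizable conservative extension.
\item Bergstra and Tucker~\cite{BT82} specified computable data types by finitely many equations with hidden functions. Bergstra and Heering~\cite{BHe94} treated identities with variables, using hidden sorts as well.
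\end{itemize}
In modal logic, the closest results are the simulations of polymodal, non-normal, and polyadic logics by normal logics with unary modalities~\cite{Thom75,GH96,KW99,GPV03}. They translate a given axiomatization axiom by axiom, so they do not turn an infinite one into a finite one.

We prove two main theorems. Logics are assumed to be congruential, but not necessarily normal.
\begin{itemize}
\item There is a finitely axiomatizable normal monomodal logic $\U$, containing $\Dmd^3p\to\Dmd^2p$, such that \emph{a logic is interpretable in $\U$ iff it is r.e.\ and has a two-element model} (Theorem~\ref{t:univ}). In particular, $\U$ interprets every consistent r.e.\ normal monomodal logic, Kripke complete or not, and it does so without parameters.
\item \emph{A consistent logic is decidable iff it is interpretable in a finitely axiomatizable Post complete monomodal logic} (Theorem~\ref{t:post}).
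\end{itemize}
Both come from Theorem~\ref{t:eq}, which concerns arbitrary equational theories. Its first part gives each r.e.\ theory a finitely based conservative extension. This is a one-sorted relative of~\cite{Kle52,BHe94}, and it is the form of Higman's theorem for algebraic theories that Lawvere asked about (see~\cite{nLab}). The main novelty is its second part: for a decidable theory, the extension can be made equationally complete. The difficulty is that the finitely many axioms must then also decide every identity between the auxiliary operations.

The logic $\U$ refutes Dvorkin's conjecture, since it interprets K. We show that the conjecture is true for all logics containing $\Dmd^2p\to p\vee\Dmd p$. Thus it holds at the first level of pretransitivity and fails from the second level on. We also give a negative answer to Problem~5 of~\cite{Dvo}.

Section~\ref{s:prelim} fixes the terminology, and Section~\ref{s:eq} treats equational theories. Post complete logics are considered in Section~\ref{s:post}, and $\U$ is constructed in Section~\ref{s:univ}. Sections~\ref{s:wk4} and~\ref{s:nfa} deal with weakly transitive logics and with Problem~5; their proofs do not use the main construction. Section~\ref{s:prob} lists what remains open.

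\section{Preliminaries}\label{s:prelim}

\subsection{Equational theories}
All signatures are finite and one-sorted. An \emph{equational theory} is a set of identities closed under equational consequence. It is \emph{non-trivial} if it does not contain $x=y$, and \emph{equationally complete} if it is maximal among the non-trivial theories of its signature. It is \emph{finitely based} if it is generated by finitely many identities. A theory $T'$ of a larger signature is a \emph{conservative extension} of a theory $T$ of signature $\sigma$ if $T$ is the set of $\sigma$-identities in $T'$.

Two algebras on the same set are \emph{term equivalent} if the basic operations of each are term operations of the other. If the equational theory of one of them is finitely based or equationally complete, then so is that of the other.

\subsection{Modal logics and algebras}
A \emph{modal language} has $\bot,\top,\neg,\wedge,\vee$ and finitely many \emph{modalities} of arbitrary finite arities. It is \emph{monomodal} if it has just one modality, which is unary. A \emph{logic} is a set of formulas containing the tautologies and closed under modus ponens, substitution, and replacement of provable equivalents. A logic is \emph{Post complete} if it is maximal among the consistent logics of its language (cf.~\cite{Fri16}). For normal logics and Kripke semantics we follow~\cite{ChZa97}, with $\Box$ abbreviating $\neg\Dmd\neg$. Normal logics are monomodal unless stated otherwise.

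A \emph{modal algebra} is a Boolean algebra with an arbitrary operation for each modality. The formulas identically equal to $\top$ in $\fA$ form a logic $\Log\fA$, and $\fA$ is a \emph{model} of $\Lambda$ if $\Lambda\subseteq\Log\fA$. The map
\[
  \Lambda\mapsto\{\varphi=\psi\mid\Lambda\vdash\varphi\leftrightarrow\psi\}
\]
is an order isomorphism from logics onto the equational theories containing the Boolean identities. Finitely axiomatizable, r.e., and decidable logics correspond to finitely based, r.e., and decidable theories.

The Lindenbaum algebra of a consistent logic $\Lambda$ is countable and has logic $\Lambda$. It is also atomless: a consistent formula $\varphi$ splits into $\varphi\wedge q$ and $\varphi\wedge\neg q$ for a new variable $q$. By Makinson's theorem~\cite{Mak71}, every consistent normal monomodal logic has a two-element model.

\subsection{Interpretations}
For an $n$-ary modality $o$, the formula $\alpha_o$ may contain $p_1,\dots,p_n$ and some \emph{parameters}. These are variables kept apart from those of the formulas being translated. The translation $\tau_\alpha$ fixes variables, commutes with the Boolean connectives, and sends $o(\psi_1,\dots,\psi_n)$ to $\alpha_o(\tau_\alpha\psi_1,\dots,\tau_\alpha\psi_n)$. It interprets the logic $\tau_\alpha^{-1}\Lambda_0$ in $\Lambda_0$.

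If $\alpha$ has no parameters, we write $\fA^\alpha$ for the Boolean reduct of $\fA$ equipped with the operations defined by the formulas $\alpha_o$. Then $\tau_\alpha^{-1}\Log\fA=\Log\fA^\alpha$. Interpretations without parameters can be composed.

\section{General results on equational theories}\label{s:eq}

Fix a non-trivial equational theory $T$ of signature $\sigma$. For every program $e$, we define a finite set of identities $\Theta_e$ and an expansion $\fA_e$ of a free algebra of $T$. The program is chosen only at the end of the section.

\subsection{The identities}
Let $t_0,t_1,\dots$ be an effective list, without repetitions, of the $\sigma$-terms in $x_0,x_1,\dots$, with $t_0=x_0$ and $t_1=x_1$. For a finite sequence of numbers $\nu=\langle\nu_0,\nu_1,\dots\rangle$, we put $\nu_j:=0$ beyond its length. Fix a standard coding of the pairs $(s,\nu)$, $s\in\omega$, by all natural numbers. If $w$ codes $(s,\nu)$, let
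\[
 \pi(j,w):=\nu_j,\qquad
 \chi(e,i,w):=\begin{cases}0&\text{if program $e$ halts on $(i,\nu)$ within $s$ steps},\\ 1&\text{otherwise.}\end{cases}
\]
These functions are primitive recursive. Take a new constant $0$ and a new unary symbol $S$, and write $\bar n$ for $S^n0$. There is a finite list of \emph{arithmetical symbols}, including $\pi$ and $\chi$, each of which has \emph{defining identities} of one of the forms
\[
 g(\vec y)=s(\vec y)\qquad\text{or}\qquad g(0,\vec y)=s_0(\vec y),\quad g(Sx,\vec y)=s_1(x,\vec y,g(x,\vec y)).
\]
Here $s,s_0,s_1$ are built from $0$, $S$, and earlier symbols of the list. These identities prove the correct value of each arithmetical symbol on numerals.

The signature $\Sigma$ consists of $\sigma$, $0$, $S$, the arithmetical symbols, unary $P_0,P_1,c$, binary $P,E,h$, ternary $z$, and quaternary $G$. Informally, $P$ is a pairing function, $E$ evaluates terms, $c$ names elements, and $h$ separates them. The symbols $z$ and $G$ serve to enforce an r.e.\ set of identities.

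Consider the following finitely many \emph{schemes}:
\begin{align}
 E(0,x)&=P_0x, \tag{E1}\\
 E(u_0,x)&=E(u_1,P_1x), \tag{E2}\\
 E(u_0,x)&=f(E(u_1,x),\dots,E(u_k,x))\quad\text{for each $k$-ary }f\in\sigma, \tag{E3}\\
 E(u_0,x)&=E(u_1,x), \tag{E4}\\
 c(u_0)&=c(u_1), \tag{C1}\\
 c(u_0)&=g(c(u_1),\dots,c(u_k))\quad\text{for each $k$-ary }g\in\Sigma. \tag{C2}
\end{align}
We number them by $i<I$. An \emph{instance} is a pair $(i,\nu)$ with $i<I$. It stands for the identity obtained from scheme $i$ by putting $\overline{\nu_j}$ for each $u_j$. Let $W_e$ be the set of instances on which program $e$ halts. Let $D$ consist of
\begin{itemize}
\item all instances of (E1);
\item the instances of (E2) with $t_{\nu_0}=x_{m+1}$ and $t_{\nu_1}=x_m$ for some $m$;
\item the instances of (E3) in which $t_{\nu_0}$ is the term $f(t_{\nu_1},\dots,t_{\nu_k})$;
\item the instances of (E4) for which the identity $t_{\nu_0}=t_{\nu_1}$ belongs to $T$.
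\end{itemize}

Given $e$, put $\theta_i(w,y):=z(w,\chi(\bar e,\bar\imath,w),y)$. Let $L_i(w,x)$ and $R_i(w,x)$ be the left and right sides of scheme $i$, with each $u_j$ replaced by $\theta_i(w,\pi(\bar\jmath,w))$. The set $\Theta_e$ consists of the defining identities and the following ones, for $i<I$:
\begin{align}
 P_0P(x,y)&=x, & P_1P(x,y)&=y,\label{e:pair}\\
 z(0,0,y)&=y, & z(Sw,v,y)&=z(w,v,y),\label{e:z}\\
 G(\bar\imath,w,\theta_i(w,0),x)&=L_i(w,x), & G(\bar\imath,w,0,x)&=R_i(w,x).\label{e:G}
\end{align}
For a $\sigma$-term $t$, let $t^*(x)$ be the result of replacing each $x_m$ by $P_0P_1^mx$.

\begin{lemma}\label{l:derive}
$\Theta_e$ proves every instance in $W_e$. If $D\subseteq W_e$, then $\Theta_e$ proves $T$ and all the identities $E(\bar n,x)=t_n^*(x)$.
\end{lemma}
\begin{proof}
Let $(i,\nu)\in W_e$. Choose a code $w$ of a pair $(s,\nu)$ such that $\chi(e,i,w)=0$. By~\eqref{e:z}, $\Theta_e$ proves $\theta_i(\bar w,y)=y$. Hence the two left sides in~\eqref{e:G} are provably equal at $\bar w$. The resulting identity $L_i(\bar w,x)=R_i(\bar w,x)$ reduces to the instance $(i,\nu)$.

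If $D\subseteq W_e$, then $E(\bar n,x)=t_n^*(x)$ follows from (E1)--(E3) by induction on $t_n$. For an identity $t_n=t_m$ of $T$, (E4) now gives $t_n^*(x)=t_m^*(x)$. Substituting $P(x_0,P(x_1,\dots P(x_k,0)\dots))$ for $x$, with $k$ large enough, we obtain $t_n=t_m$.
\end{proof}

\subsection{The algebra}
Let $\fF$ be the free algebra of $T$ on the disjoint union of two countably infinite sets, $N=\{[0],[1],\dots\}$ and $Y$. Its equational theory is $T$. We define the operations of $\Sigma\setminus\sigma$ on $\fF$ step by step. The idea is to use a new free generator as the value whenever $\Theta_e$ does not prescribe anything else.

Elements of $\fF$ are written as $\sigma$-terms in the generators. At a given moment, a generator from $Y$ is \emph{fresh} if it occurs in no term written so far. Since $T$ is non-trivial, no free generator lies in the subalgebra generated by the others. Hence a fresh generator differs from all elements written so far and from all elements of $N$.

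We keep a finite table of entries $g(\vec a)=b$, indexed by symbols and tuples of elements. Entries are never changed. We call $a'$ the \emph{predecessor} of $a$ if $(a',a)=([n],[n+1])$ for some $n$, or the table contains $S(a')=a$.

To \emph{compute} a $\Sigma$-term at given elements, we proceed from the inside out, performing the $\sigma$-operations in $\fF$. For $g\notin\sigma$, we look up $g(\vec a)$ in the table. If there is no entry, we find the value by the following rules and then record it.
\begin{enumerate}
\item The value of $0$ is $[0]$, and that of $S([n])$ is $[n+1]$.
\item If the table contains $P(b_0,b_1)=a$, then the value of $P_j(a)$ is $b_j$.
\item Suppose that $g$ is arithmetical or is $z$, and that $g(\vec a)$ matches the left side of a defining identity or of an identity in~\eqref{e:z}. Then compute the right side. Here $0$ matches only $[0]$, and $Sx$ matches an element that has a predecessor, which becomes the value of $x$.
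\item For $E([n],a)$, compute $t_n^*(a)$.
\item For $G([i],b,d,a)$ with $i<I$, first compute $d':=\theta_i(b,[0])$. If $d=d'$, compute $L_i(b,a)$. If $d\neq d'$ and $d=[0]$, compute $R_i(b,a)$.
\item In all other cases, the value is a fresh generator.
\end{enumerate}
Starting from the empty table, we carry out the following tasks one at a time, in a fixed effective order.
\begin{itemize}
\item[(a)] For each $g\in\Sigma\setminus\sigma$ and each tuple $\vec a$: compute $g(\vec a)$.
\item[(b)] For each element $a$: take the least $n$ for which $c([n])$ has no entry, and record $c([n])=a$.
\item[(c)] For each pair $a\neq b$: take a fresh $y$, and record $h(y,a)=[0]$ and $h(y,b)=[1]$.
\item[(d)] For each $\Sigma$-identity $s(\vec x)=t(\vec x)$: take distinct fresh generators $\vec y$, and compute $s(\vec y)$ and $t(\vec y)$.
\end{itemize}
Call an element $b$ an \emph{$i$-witness} if $b=[w]$ and $\chi(e,i,w)=0$.

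\begin{lemma}\label{l:total}
For every $e$, all computations terminate, and the table defines an expansion $\fA_e$ of $\fF$ to $\Sigma$. In this algebra,
\begin{equation}\label{e:wit}
 \theta_i(b,d)=d\ \text{ if $b$ is an $i$-witness},\qquad \theta_i(b,d)\in Y\ \text{ otherwise}.
\end{equation}
If $T$ is decidable, then the operations of $\fA_e$ are computable uniformly in $e$.
\end{lemma}
\begin{proof}
The values of $P$, and those of $S$ outside $N$, are fresh when recorded. So an element has at most one predecessor, and it cannot acquire one after it is first written. The same applies to being a value of $P$. A predecessor of an element $a\notin N$ lies outside $N$ and was first written before $a$. Therefore all chains of predecessors are finite.

Rules 1--4 call only $0,S,P_0,P_1$, earlier arithmetical symbols, or the same symbol at a predecessor. Hence they terminate. The arithmetical symbols take their standard values on $N$. Following the chain of predecessors of $a$, we see that $z(a,b,d)=d$ if $a\in N$ and $b=[0]$, and that $z(a,b,d)\in Y$ otherwise. This gives~\eqref{e:wit}.

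Consider rule 5. The terms $\theta_i$ and $L_i$ do not contain $G$. The term $R_i$ contains $G$ only when scheme $i$ is (C2) for $g=G$. It is computed only if $d'\neq[0]$, and then $b$ is not an $i$-witness. By~\eqref{e:wit}, the first argument of the inner $G$ is $c(y)$ for some $y\in Y$. Task (b) concerns only arguments from $N$, so $c(y)\in Y$. The inner $G$ is therefore either looked up or given a value by rule 6. Thus rule 5 terminates as well.

This analysis also shows that the computation of $g(\vec a)$ never calls $g(\vec a)$ itself, so no entry is recorded twice. By (a), the operations are total. Finally, if $T$ is decidable, then equality in $\fF$ is decidable. So is membership in $N$, because a term can equal $[n]$ only if $[n]$ occurs in it. The whole construction is then effective in $e$.
\end{proof}

\begin{lemma}\label{l:sound}
All instances in $D$ hold in $\fA_e$. If all instances in $W_e$ hold in $\fA_e$, then $\fA_e\vDash\Theta_e$.
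\end{lemma}
\begin{proof}
The first claim follows from rule 4 and $\fF\vDash T$. The defining identities, \eqref{e:pair}, and~\eqref{e:z} hold by rules 1--3 and the first paragraph of the previous proof. The first identity in~\eqref{e:G} holds by rule 5. So does the second, except possibly when $\theta_i(b,[0])=[0]$, in which case $G([i],b,[0],a)=L_i(b,a)$. But then $b$ is an $i$-witness by~\eqref{e:wit}. So $L_i(b,a)$ and $R_i(b,a)$ are the two sides of an instance in $W_e$, and they are equal.
\end{proof}

\subsection{The fixed point}
Let $D_e$ be the union of $D$ and the set of all instances of (C1) and (C2) that are true in $\fA_e$.

\begin{lemma}\label{l:complete}
Suppose that $W_e=D_e$ and $\fB\vDash\Theta_e$. Then there is a homomorphism $\iota:\fA_e\to\fB$, and every identity of $\fA_e$ holds in $\fB$.
\end{lemma}
\begin{proof}
By Lemma~\ref{l:derive}, $\fB$ satisfies $D_e$, $T$, and the identities $E(\bar n,x)=t_n^*(x)$. By task (b), every element of $\fA_e$ has the form $c([n])$. Let $\iota(c([n]))$ be the value of $c(\bar n)$ in $\fB$. This map is well defined by (C1) and is a $\Sigma$-homomorphism by (C2).

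Suppose that $s(\vec x)=t(\vec x)$ holds in $\fA_e$, and let $\vec b$ be a tuple in $\fB$. Consider task (d) for this identity, and let $\vec y$ be the generators chosen there. Call a generator \emph{old} if it is in $N$ or occurs in a term written before this task. Since $\fF$ is free and $\fB\vDash T$, we can define a $\sigma$-homomorphism $\mu:\fF\to\fB$ by its values on the generators:
\begin{itemize}
\item $\mu$ agrees with $\iota$ on the old generators;
\item $\mu(\vec y):=\vec b$;
\item if, during this task, $y$ becomes the value of $g(\vec a)$ by rule 6, then $\mu(y):=g^{\fB}(\mu\vec a)$;
\item $\mu$ is arbitrary on the remaining generators.
\end{itemize}
The third clause is a recursion on time: the terms for $\vec a$ involve only generators treated before $y$.

We claim that $\mu$ respects every entry present at the end of the task, that is, $g(\vec a)=d$ implies $g^{\fB}(\mu\vec a)=\mu d$. Entries made before the task involve only elements generated by old generators, and on these $\mu=\iota$. For the new entries, we use induction on the time of recording. An entry made by rule 1 is respected because $\mu=\iota$ on $N$. An entry made by rule 6 is respected by definition. Each of rules 2--5 applies an identity that holds in $\fB$. Both the match with its left side and the value of its right side are obtained from $\sigma$-operations, the equalities in rule 1, and earlier entries. All of these are respected by $\mu$, so the new entry is respected too.

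It follows that $s^{\fB}(\vec b)=\mu(s^{\fA_e}(\vec y))=\mu(t^{\fA_e}(\vec y))=t^{\fB}(\vec b)$.
\end{proof}

\begin{theorem}\label{t:eq}
Let $T$ be a non-trivial equational theory.
\begin{enumerate}
\item $T$ is r.e.\ iff it has a finitely based conservative extension.
\item $T$ is decidable iff it has a finitely based equationally complete conservative extension.
\end{enumerate}
\end{theorem}
\begin{proof}
A finitely based theory is r.e. If it is also equationally complete, then its complement is r.e., since an identity lies outside the theory iff adding it yields $x=y$. (This is Kuznetsov's argument~\cite{Kuz58}.) Both right-to-left implications follow.

Suppose that $T$ is r.e. Then so is $D$, and we choose $e$ with $W_e=D$. By Lemma~\ref{l:derive}, $\Theta_e$ proves $T$. By Lemma~\ref{l:sound}, $\Theta_e$ holds in an expansion of $\fF$. Hence it generates a conservative extension of $T$.

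Suppose that $T$ is decidable. By Lemma~\ref{l:total}, $D_e$ is r.e.\ uniformly in $e$. Kleene's recursion theorem gives a program $e$ with $W_e=D_e$. All instances in $D_e$ hold in $\fA_e$. As before, $\fA_e\vDash\Theta_e$, and $\Theta_e$ generates a conservative extension $T'$ of $T$. By Lemma~\ref{l:complete}, $T'$ is the equational theory of $\fA_e$.

Let $s=t$ be an identity outside $T'$, and let $\fB$ satisfy $\Theta_e$ and $s=t$. At some tuple of $\fA_e$, the terms $s$ and $t$ take distinct values $a$ and $b$. The homomorphism $\iota$ identifies $a$ and $b$. By task (c), it also identifies $[0]$ and $[1]$. Thus $\fB$ satisfies
\[
 P_0x=E(\bar0,x)=E(\bar1,x)=P_0P_1x .
\]
Substituting $P(x_0,P(x_1,0))$ for $x$ gives $x_0=x_1$. So $T'$ is equationally complete.
\end{proof}

\section{Interpretations in Post complete logics}\label{s:post}

Theorem~\ref{t:eq} applies to modal logics if we regard the new operations as modalities. We now replace all of them by one unary modality. Call a modal algebra with Boolean reduct $B$ \emph{split} if it has operations $\rho_0,\rho_1,J$ such that $x\mapsto(\rho_0x,\rho_1x)$ is a Boolean isomorphism $B\to B^2$ with inverse $J$. This condition is expressed by identities.

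\begin{lemma}\label{l:split}
Every consistent r.e.\ (decidable) logic $\Lambda$ has an r.e.\ (decidable) conservative extension all of whose models are split.
\end{lemma}
\begin{proof}
Consider the algebra of all functions from $2^\omega$ to the Lindenbaum algebra of $\Lambda$, with pointwise operations. Expand it by
\[
 (\rho_ix)(\xi):=x(i\xi),\qquad J(x_0,x_1)(i\xi):=x_i(\xi).
\]
The result is split, and its logic $\Lambda^+$ is conservative over $\Lambda$.

Let $\varphi$ have $d$ occurrences of $J$. For a binary word $u$ of length at least $d$, we define a formula $\varphi_u$ in the language of $\Lambda$. For a variable $p$, let $p_u$ be a separate new variable. Put $(\rho_i\psi)_u:=\psi_{iu}$ and $J(\psi_0,\psi_1)_{iu}:=(\psi_i)_u$, and let $(\cdot)_u$ commute with the other connectives. By induction, the value of $\varphi$ at $u\xi$ is the value of $\varphi_u$ under the valuation $p_v\mapsto p(v\xi)$. If $\xi$ is not eventually periodic, then the sequences $v\xi$ are pairwise distinct, so this valuation can be arbitrary. Hence $\Lambda^+\vdash\varphi$ iff $\Lambda\vdash\varphi_u$ for all $u$ of length $d$.
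\end{proof}

\begin{lemma}\label{l:one}
Every split modal algebra is term equivalent to a monomodal algebra $(B,F)$ with the same Boolean reduct.
\end{lemma}
\begin{proof}
For each $k\geq1$, iterating $\rho_0,\rho_1$, and $J$ gives a Boolean isomorphism $B\cong B^k$ defined by terms in both directions. Using it, we can replace a $k$-ary operation by a unary one. Constants can be regarded as unary operations, and $J(x,y)=J(x,\bot)\vee J(\bot,y)$. So the algebra is term equivalent to $(B,f_0,\dots,f_{n-1})$ with all $f_k$ unary.

Put $m:=n+3$. Through $B\cong B^3\cong(B^m)^3$, we view each $x\in B$ as a $3\times m$ matrix $(x_{ij})$ of elements of $B$. Let $\lambda_i$ have $\top$ in row $i$ and $\bot$ elsewhere. Let $\varkappa_j$ have $\top$ in column $j$ and $\bot$ elsewhere. Let $\mathrm{in}(x)$ be the element corresponding to $(x,\bot,\bot)\in B^3$, and let $\mathrm{out}(x)$ be the component of $x$ in $B^3$ with index $0$. Define
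\[
 g_i(x):=\mathrm{in}(x\wedge\lambda_i)\quad(i<3),\qquad g_{3+k}(x):=f_k(\mathrm{out}(x))\quad(k<n).
\]
List the entries of $x$ as $x^{(0)},\dots,x^{(3m-1)}$, and let $u_k$ have $\top$ in entry $k$ and $\bot$ elsewhere. Let $s_j(x)$ be the Boolean majority of $x_{0j},x_{1j},x_{2j}$. Put
\begin{align*}
 g_*(x)&:=\Bigl(u_0\wedge\neg\bigvee_{k<3m}x^{(k)}\Bigr)\vee\bigvee_{k<3m-1}\bigl(x^{(k)}\wedge u_{k+1}\bigr),\\
 F(x)&:=\bigvee_{j<m}\bigl(s_j(x)\wedge g_j(x)\bigr)\vee\Bigl(g_*(x)\wedge\bigwedge_{j<m}\neg s_j(x)\Bigr).
\end{align*}
Then $F$ is a term operation. It remains to recover the operations $f_k$ from $F$.

All $s_j$ vanish at $\bot$ and at each $u_k$. Hence $u_k=F^{k+1}(\bot)$, and all $\lambda_i$ and $\varkappa_j$ are values of closed terms of $(B,F)$. Consider
\[
 x':=(x\wedge\lambda_i)\vee(\varkappa_j\wedge\neg\lambda_i).
\]
Two of its rows agree with $\varkappa_j$. So $s_j(x')=\top$ and $s_l(x')=\bot$ for $l\neq j$, whence $F(x')=g_j(x')$. For $j=i$, this expresses $\mathrm{in}(x\wedge\lambda_i)$, and the join over $i<3$ is $\mathrm{in}(x)$. For $i=0$ and $j=3+k$, it expresses $f_k(\mathrm{out}(x))$. Finally, $f_k(x)=f_k(\mathrm{out}(\mathrm{in}(x)))$.
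\end{proof}

\begin{theorem}\label{t:post}
Let $\Lambda$ be a consistent logic.
\begin{enumerate}
\item $\Lambda$ is r.e.\ iff it is interpretable in a finitely axiomatizable monomodal logic.
\item $\Lambda$ is decidable iff it is interpretable in a finitely axiomatizable Post complete monomodal logic.
\end{enumerate}
In both cases, the interpretation can be chosen without parameters.
\end{theorem}
\begin{proof}
Translations are computable, so the right-to-left implications follow as in Theorem~\ref{t:eq}. For the converses, apply Lemma~\ref{l:split} and then Theorem~\ref{t:eq}. We obtain a finitely axiomatizable conservative extension of $\Lambda$, Post complete in the second case, whose Lindenbaum algebra $\fA$ is split. Take $(B,F)$ from Lemma~\ref{l:one}. By term equivalence, $\Log(B,F)$ is finitely axiomatizable, and it is Post complete in the second case. The reduct of $\fA$ to the language of $\Lambda$ has logic $\Lambda$ and is of the form $(B,F)^\alpha$. Thus $\Lambda=\tau_\alpha^{-1}\Log(B,F)$.
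\end{proof}

\begin{remark}
The Post complete logic in this theorem cannot be required to be normal. By Makinson's theorem, a Post complete normal monomodal logic is the logic of a two-element algebra.
\end{remark}

\section{A universal normal logic}\label{s:univ}

We first collect all the logics under consideration into one.

\begin{lemma}\label{l:M}
There is a consistent finitely axiomatizable monomodal logic $\mathrm M$ that interprets, without parameters, every r.e.\ logic with a two-element model.
\end{lemma}
\begin{proof}
List effectively all triples consisting of a modal language, a two-element algebra for it, and a program enumerating formulas of this language. Let $\Lambda_n$ be axiomatized by those formulas enumerated by the $n$th program that are valid in the $n$th algebra. The logics $\Lambda_n$ are consistent and uniformly r.e. Every r.e.\ logic with a two-element model is among them.

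All countable atomless Boolean algebras are isomorphic. So we may assume that the Lindenbaum algebras of all $\Lambda_n$ have the same Boolean reduct $B$. Make their languages disjoint, and list all their modalities effectively as $o_0,o_1,\dots$ Each $o_k$ is now an operation on $B$.

Choose an injection $Q:B^2\to B\setminus\{\bot\}$. Put $\langle\rangle:=\bot$ and $\langle x_1,\dots,x_m\rangle:=Q(x_1,\langle x_2,\dots,x_m\rangle)$. This is an injective coding of finite sequences. Let $\hat k:=\langle\bot,\dots,\bot\rangle$, with $k$ entries. There is a unary operation $A$ on $B$ such that
\[
 A\langle\hat k,x_1,\dots,x_m\rangle=o_k(x_1,\dots,x_m)
\]
for every $k$, where $m$ is the arity of $o_k$. The left sides define translations $\tau_n$ with $\Lambda_n=\tau_n^{-1}\Log(B,Q,A)$.

Let $\Omega$ be the logic axiomatized by $\bigcup_n\tau_n\Lambda_n$. It is r.e.\ and is contained in $\Log(B,Q,A)$. Therefore it is consistent, and $\Lambda_n=\tau_n^{-1}\Omega$ for all $n$. It remains to apply Theorem~\ref{t:post}(1) to $\Omega$.
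\end{proof}

Next we simulate $\mathrm M$ by a normal logic. We express a non-monotone operator in the form $\Dmd_0(\Box_1p\wedge\Box_2\neg p)$, as in~\cite{GH96,KW99}, and mark sorts by variable-free formulas, as in~\cite{Thom75}. We cannot assume that $\mathrm M$ is complete for neighbourhood frames. For this reason we use an operator $g$ that preserves finite joins but need not preserve infinite ones.

Consider the formulas
\begin{gather*}
 \delta_0:=\Box\bot,\qquad \delta_1:=\Dmd\top\wedge\neg\Dmd^2\top,\\
 \varepsilon_0:=\Dmd^2\top\wedge\Dmd\delta_0\wedge\neg\Dmd\delta_1,\qquad
 \varepsilon_1:=\Dmd\delta_1\wedge\neg\Dmd\delta_0,\qquad
 \varepsilon_2:=\Dmd^2\top\wedge\neg\Dmd\delta_0\wedge\neg\Dmd\delta_1,\\
 \beta(p):=\varepsilon_0\wedge\Dmd\Bigl(\varepsilon_1\wedge\neg\Dmd(\varepsilon_0\wedge\neg p)\wedge\Dmd\bigl(\varepsilon_2\wedge\neg\Dmd(\varepsilon_0\wedge p)\bigr)\Bigr).
\end{gather*}
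Let $\varphi_{\mathrm M}$ be the conjunction of a finite set of axioms of $\mathrm M$. We define
\[
 \U:=\K\oplus(\Dmd^3p\to\Dmd^2p)\oplus(\varepsilon_0\to\tau_\beta\varphi_{\mathrm M}).
\]

\begin{lemma}\label{l:sim}
For every monomodal formula $\varphi$, $\mathrm M\vdash\varphi$ iff $\U\vdash\varepsilon_0\to\tau_\beta\varphi$. Moreover, $\U$ has a two-element model.
\end{lemma}
\begin{proof}
For a model $\fB$ of $\K$, let $\fB_0$ be the Boolean algebra of elements below $\varepsilon_0$, with the operation $\beta$. Since $\beta(x)=\beta(x\wedge\varepsilon_0)\leq\varepsilon_0$,
\begin{equation}\label{e:hom}
 x\mapsto x\wedge\varepsilon_0\quad\text{is a homomorphism from $\fB^\beta$ onto $\fB_0$.}
\end{equation}
Thus $\varepsilon_0\to\tau_\beta\varphi$ is valid in $\fB$ iff $\varphi$ is valid in $\fB_0$. If $\fB$ is a model of $\U$, then $\fB_0$ validates $\varphi_{\mathrm M}$, and hence all of $\mathrm M$. This proves the left-to-right implication.

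Let $(B,F)$ be the Lindenbaum algebra of $\mathrm M$. For the converse implication, it suffices to find a model $\fU$ of $\U$ with $\fU_0\cong(B,F)$. For $a\in B$ and $X\subseteq B$, put
\begin{gather*}
 h_1(a):=\{b\in B\mid a\wedge b\neq\bot\},\qquad h_2(a):=\{b\in B\mid a\nleq b\},\\
 g(X):=\begin{cases}\bigvee_{b\in X}F(b)&\text{if $X$ is finite},\\ \top&\text{otherwise}.\end{cases}
\end{gather*}
These three maps preserve finite joins, including the empty one. Let $\fU$ be the Boolean algebra $B\times\mathcal P(B)\times\mathcal P(B)\times\{0,1\}^3$ with the following operator. For $x=(a,X,Z,u,v,w)$,
\[
 \Dmd x:=\bigl(g(X)\vee u\vee w,\;\;h_1(a)\cup Z\cup u\cup v,\;\;h_2(a)\cup u,\;\;|x|,\;\;w,\;\;0\bigr).
\]
Here $0$ and $1$ are identified with the bottom and the top of each factor, and $|x|$ is $0$ if $x=\bot$ and $1$ otherwise. The operator $\Dmd$ preserves finite joins. If $x\neq\bot$, then $\Dmd^2x=\Dmd^3x=(1,1,1,1,0,0)$. So $\fU$ validates $\K$ and $\Dmd^3p\to\Dmd^2p$.

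In $\fU$ we have
\begin{align*}
 \delta_0&=(0,0,0,0,0,1),& \Dmd\delta_0&=(1,0,0,1,1,0),\\
 \delta_1&=(0,0,0,0,1,0),& \Dmd\delta_1&=(0,1,0,1,0,0).
\end{align*}
Hence $\varepsilon_0$, $\varepsilon_1$, $\varepsilon_2$ have $1$ in the first, second, and third coordinate, respectively, and $0$ elsewhere. Let $x$ have first coordinate $a$. The second coordinate of $\neg\Dmd(\varepsilon_0\wedge\neg x)$ is
\[
 B\setminus h_1(\neg a)=\{b\mid b\leq a\}.
\]
The second coordinate of $\Dmd(\varepsilon_2\wedge\neg\Dmd(\varepsilon_0\wedge x))$ is
\[
 B\setminus h_2(a)=\{b\mid a\leq b\}.
\]
The intersection of these sets is $\{a\}$, and $g(\{a\})=F(a)$. Therefore $\beta(x)=(F(a),0,0,0,0,0)$. It follows that $\fU_0\cong(B,F)$, and so $\fU$ is a model of $\U$.

Finally, the last coordinate is a homomorphism from $\fU$ onto a two-element algebra.
\end{proof}

\begin{theorem}\label{t:univ}
The logic $\U$ is normal, monomodal, and finitely axiomatizable. For every logic $\Lambda$, the following are equivalent:
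\begin{enumerate}
\item $\Lambda$ is interpretable in $\U$ without parameters;
\item $\Lambda$ is interpretable in $\U$ with parameters;
\item $\Lambda$ is r.e.\ and has a two-element model.
\end{enumerate}
\end{theorem}
\begin{proof}
The first sentence and $(1)\Rightarrow(2)$ hold by definition. Suppose that $\Lambda=\tau_\alpha^{-1}\U$. Then $\Lambda$ is r.e. Give all parameters the value $\bot$ in a two-element model of $\U$. The formulas $\alpha_o$ then define a two-element model of $\Lambda$. This proves $(2)\Rightarrow(3)$.

Assume (3). By Lemma~\ref{l:M}, $\Lambda=\tau_\gamma^{-1}\mathrm M$ for some $\gamma$ without parameters. Fix a two-element model of $\Lambda$. In it, each modality $o$ is given by a Boolean formula $\eta_o$. Put
\[
 \alpha_o:=(\varepsilon_0\wedge\tau_\beta\gamma_o)\vee(\neg\varepsilon_0\wedge\eta_o).
\]
By~\eqref{e:hom}, the value of $\varepsilon_0\wedge\tau_\beta\gamma_o$ depends only on the meets of its arguments with $\varepsilon_0$. The value of $\neg\varepsilon_0\wedge\eta_o$ depends only on their meets with $\neg\varepsilon_0$. Hence, by induction on $\varphi$,
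\[
 \K\vdash\tau_\alpha\varphi\leftrightarrow(\varepsilon_0\wedge\tau_\beta\tau_\gamma\varphi)\vee(\neg\varepsilon_0\wedge\tau_\eta\varphi).
\]
If $\Lambda\vdash\varphi$, then $\tau_\eta\varphi$ is a tautology, and $\U\vdash\varepsilon_0\to\tau_\beta\tau_\gamma\varphi$ by Lemma~\ref{l:sim}. So $\U\vdash\tau_\alpha\varphi$. Conversely, if $\U\vdash\tau_\alpha\varphi$, then $\U\vdash\varepsilon_0\to\tau_\beta\tau_\gamma\varphi$. The same lemma gives $\mathrm M\vdash\tau_\gamma\varphi$, that is, $\Lambda\vdash\varphi$.
\end{proof}

\begin{corollary}\label{c:normal}
A consistent normal monomodal logic is interpretable in $\U$ iff it is r.e. Every such r.e.\ logic has a finitely axiomatizable normal bimodal conservative extension.
\end{corollary}
\begin{proof}
The first claim follows from Makinson's theorem. For the second, let $\Lambda=\tau_\alpha^{-1}\U$ with $\alpha$ parameter-free, and write the modality of $\Lambda$ as $\blacklozenge$. Add the definition $\blacklozenge p\leftrightarrow\alpha(p)$ to $\U$. The $\blacklozenge$-fragment of the resulting logic is $\Lambda$; in particular, $\blacklozenge$ is normal in it.
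\end{proof}

\begin{remark}
No Kripke complete logic could serve as $\U$. Indeed, every logic interpretable in a Kripke complete logic is determined by algebras whose Boolean reducts are full power sets, that is, by neighbourhood frames. Gerson~\cite{Ger75} showed that some finitely axiomatizable normal logics are not determined by such frames.
\end{remark}

\section{Interpretations in weakly transitive logics}\label{s:wk4}

A normal logic is \emph{$n$-transitive} if it contains $\Dmd^{n+1}p\to\bigvee_{i\leq n}\Dmd^ip$. It is \emph{pretransitive} if this holds for some $n\geq1$. The least $1$-transitive logic is $\mathrm{wK4}$, which is contained in $\mathrm{K4}$. The next theorem needs neither Kripke completeness of $\Lambda_0$ nor a description of its additive formulas.

\begin{theorem}\label{t:wk4}
Let $\Lambda_0\supseteq\mathrm{wK4}$ be normal, and let $\alpha$ have $m$ subformulas and $k$ parameters. If $\tau_\alpha^{-1}\Lambda_0$ is normal, then it is $n$-transitive for $n=(2m+1)\,2^{k+1}(3^m+2)$.
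\end{theorem}
\begin{proof}
Let $(W,R,\vartheta)$ be the canonical model of $\Lambda_0$, and let $A$ be its algebra of definable sets. The relation $R$ is weakly transitive, so its reflexive closure $\preceq$ is a preorder. For $a\in A$, let $f(a)$ be the value of $\alpha$ when $p$ has value $a$ and the parameters have their canonical values. By normality, $f$ preserves finite unions. The points of $W$ are the ultrafilters of $A$. So the J\'onsson--Tarski representation~\cite{JT51} gives $f(a)=Q^{-1}(a)$ for all $a\in A$, where
\[
 x\mathrel Q y\;:\Leftrightarrow\;x\in f(a)\text{ for all $a\in A$ containing $y$}.
\]
It suffices to show that every shortest $Q$-path between two points has length at most $n$.

First, $Q\subseteq{\preceq}$. Indeed, if $x\npreceq y$, then some $a\in A$ contains $y$ and misses the generated subframe $x{\uparrow}:=\{x'\mid x\preceq x'\}$. Since $x\notin f(\emptyset)$, we get $x\notin f(a)$.

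The \emph{colour} of $x$ records the truth values of the parameters at $x$ and whether $x\mathrel Rx$. The \emph{profile} $t(x,a)\in\{0,1,2\}^m$ records, for each subformula $\psi$ of $\alpha$, the number of points of $x{\uparrow}$ satisfying $\psi$ when $p$ has value $a$, truncated at $2$. The formula $\Dmd\psi$ holds at $x$ iff this number is $2$, or it is $1$ and either $x\nvDash\psi$ or $x\mathrel Rx$. By induction on subformulas, we obtain:
\begin{quote}
$(*)$\quad Whether $x\in f(a)$ is determined by the colour of $x$, the profile $t(x,a)$, and whether $x\in a$.
\end{quote}
Also, $x\preceq y$ implies $t(y,a)\leq t(x,a)$ coordinatewise.

Let $x_0,\dots,x_\ell$ be a shortest $Q$-path. Its points are distinct, and $x_i\mathrel Qx_j$ implies $j\leq i+1$. Taking finite intersections, we find sets $a_j\in A$ such that, for all $i,j\leq\ell$,
\[
 x_i\in a_j\Leftrightarrow i=j,\qquad x_i\in f(a_j)\Leftrightarrow x_i\mathrel Qx_j .
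\]

Suppose that $x_i$ and $x_{i'}$ lie in one $\preceq$-cluster and $i'-i>3^m$. The points between them lie in that cluster too, and $t(\cdot,a)$ is constant on it for each $a$. So there are $i<j<j'\leq i'$ with $t(x_{j-1},a_j)=t(x_{j-1},a_{j'})$. The point $x_{j-1}$ belongs to $f(a_j)$, and to neither $a_j$ nor $a_{j'}$. By $(*)$, $x_{j-1}\mathrel Qx_{j'}$, which is impossible. Since $Q\subseteq{\preceq}$, a backward $Q$-edge of the path stays within a cluster. We conclude that
\begin{equation}\label{e:band}
 x_i\mathrel Qx_j\;\Rightarrow\;i-3^m\leq j\leq i+1 .
\end{equation}

Now suppose that $\ell>n$. There are more than $(2m+1)2^{k+1}$ multiples of $3^m+2$ in $\{0,\dots,\ell-1\}$. Among them, we find $i_0<\dots<i_{2m+1}$ such that all $x_{i_s}$ have the same colour. Let $a$ be the union of the sets $a_{i_s+1}$ with $s$ even. No $x_{i_s}$ belongs to $a$. By~\eqref{e:band}, $x_{i_s}\in f(a)$ iff $s$ is even. By $(*)$, the $2m+2$ profiles $t(x_{i_s},a)$ form a strictly decreasing chain. But a chain in $\{0,1,2\}^m$ has at most $2m+1$ elements.
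\end{proof}

Together with Corollary~\ref{c:normal}, applied to $\K$, this settles the conjecture of~\cite[Section~8]{Dvo}.

\begin{corollary}
Let $n\geq1$. Every normal logic interpretable in an $n$-transitive normal logic is pretransitive iff $n=1$. This holds both with and without parameters.
\end{corollary}

\section{Interpretations in K, GL, S4, and Grz}\label{s:nfa}

Finite axiomatizability already fails for logics interpretable in the standard systems. We interpret a logic whose frames satisfy a condition of the form ``some successor begins a triangle'', and use a pigeonhole argument of the kind found in~\cite{Hug90,Kik15}.

Let $\varkappa_0,\dots,\varkappa_5$ be pairwise $\K$-inconsistent formulas containing no variables except parameters. A world satisfying $\varkappa_s$ is said to have \emph{level} $s$. Put
\begin{align*}
 \alpha(p):={}&\bigl(\varkappa_5\wedge\Dmd(\varkappa_4\wedge\Dmd(\varkappa_2\wedge\Dmd\varkappa_0))\wedge\Dmd((\varkappa_4\vee\varkappa_3)\wedge p)\bigr)\\
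 &\vee\bigl(\varkappa_4\wedge\Dmd(\varkappa_2\wedge(p\vee\Dmd(\varkappa_0\wedge p)))\bigr)\\
 &\vee\bigl(\varkappa_3\wedge\Dmd((\varkappa_2\vee\varkappa_1)\wedge p)\bigr)\vee\bigl(\varkappa_2\wedge\Dmd(\varkappa_0\wedge p)\bigr).
\end{align*}
In every Kripke model, $\alpha$ acts as the diamond of a relation $R_\alpha$. Hence $\tau_\alpha^{-1}\Lambda_0$ is normal whenever $\Lambda_0$ is. For $n\geq2$ and $X\subseteq\{0,\dots,n-1\}$, let
\[
 q_X:=\bigwedge_{i\in X}p_i\wedge\bigwedge_{i<n,\ i\notin X}\neg p_i,\qquad
 \varphi_n:=\Dmd^3\top\to\Dmd\bigvee_X(\Dmd q_X\wedge\Dmd^2q_X).
\]

\begin{lemma}\label{l:tri}
$\K\vdash\tau_\alpha\varphi_n$ for all $n\geq2$.
\end{lemma}
\begin{proof}
Along $R_\alpha$, the level can change only from $5$ to $4$ or $3$, from $4$ to $2$ or $0$, from $3$ to $2$ or $1$, and from $2$ to $0$. So an $R_\alpha$-path of length $3$ starts at a world $x$ of level $5$. By the first disjunct of $\alpha$, there are worlds $x\mathrel Ry\mathrel Ru\mathrel Rv$ with $y,u,v$ of levels $4,2,0$. Then $x\mathrel{R_\alpha}y\mathrel{R_\alpha}u\mathrel{R_\alpha}v$ and $y\mathrel{R_\alpha}v$. Take $X$ such that $q_X$ holds at $v$.
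\end{proof}

\begin{theorem}\label{t:nfa}
Let $\Lambda_0$ be a normal logic contained in $\mathrm{GL}$ or in $\mathrm{Grz}$. Then $\Lambda_0$ interprets a normal logic that has no axiomatization in finitely many variables. If $\Lambda_0\subseteq\mathrm{GL}$, no parameters are needed.
\end{theorem}
\begin{proof}
In the case of GL, take $\varkappa_s:=\Dmd^s\top\wedge\Box^{s+1}\bot$. In the case of Grz, take $\varkappa_s:=r_s\wedge\bigwedge_{t\neq s}\neg r_t$ with parameters $r_0,\dots,r_5$. Let $\Lambda:=\tau_\alpha^{-1}\Lambda_0$.

The frame $\mathcal G_n$ has worlds $x$, $y_{ij}$, $u_i$, $z_i$ for distinct $i,j<n$. Its edges are
\[
 x\to y_{ij},\qquad y_{ij}\to u_i,\qquad y_{ij}\to z_j,\qquad u_i\to z_i .
\]
Making each $p_i$ true only at $z_i$ refutes $\varphi_n$ at $x$. By Lemma~\ref{l:tri}, $\mathcal G_n\nvDash\Lambda$. It therefore suffices to show that $\mathcal G_n$ validates every $\psi\in\Lambda$ with at most $k$ variables, whenever $n>2^k$.

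Fix a valuation of these variables in $\mathcal G_n$. There are $a\neq b$ such that $z_a$ and $z_b$ satisfy the same variables. Form a tree by attaching to a root one branch
\[
 v^3_{ij}\to v^2_{ij}\to v^1_{ij}\to v^0_{ij}
\]
for each pair $i\neq j$. Insert one more world $v^4$ between the root and $v^3_{ab}$. In the case of GL, take the transitive closure. In the case of Grz, take the reflexive transitive closure, and make $r_s$ true exactly at the worlds of height $s$. We obtain a model on a $\Lambda_0$-frame in which the root has level $5$ and the superscripts are the other levels. The relation $R_\alpha$ consists of the edges
\[
 \text{root}\to v^4,\,v^3_{ij};\qquad v^4\to v^2_{ab},\,v^0_{ab};\qquad v^3_{ij}\to v^2_{ij},\,v^1_{ij};\qquad v^2_{ij}\to v^0_{ij}.
\]
Pull the valuation back along the surjection
\[
 \text{root}\mapsto x,\quad v^4\mapsto y_{ab},\quad v^3_{ij}\mapsto y_{ij},\quad v^2_{ij}\mapsto u_i,\quad v^1_{ij}\mapsto z_j,\quad v^0_{ij}\mapsto z_i .
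\]
The graph of this map, together with the pair $(v^0_{ab},z_b)$, is a bisimulation between the $R_\alpha$-model and the given model on $\mathcal G_n$. Since $\tau_\alpha\psi\in\Lambda_0$, the formula $\psi$ holds throughout the former, and hence throughout the latter.
\end{proof}

\section{Problems for future research}\label{s:prob}

The constructions above leave the following questions open.
\begin{enumerate}
\item Is every consistent decidable normal logic interpretable in a finitely axiomatizable Post complete \emph{normal bimodal} logic? Lemma~\ref{l:sim} controls only the translated formulas, so it does not give this.
\item Is every r.e.\ normal extension of K4 interpretable in a finitely axiomatizable normal extension of K4? Can one such extension interpret all the consistent ones? The same questions arise for S4.
\item Given a formula $\alpha$ for which $\tau_\alpha^{-1}\K$ is normal, can one decide whether this logic is finitely axiomatizable?
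\end{enumerate}

\begin{thebibliography}{99}
\bibitem{BHe94} J.~A. Bergstra and J. Heering (1994): \emph{Which data types have $\omega$-complete initial algebra specifications?} Theoretical Computer Science 124, 149--168.
\bibitem{BT82} J.~A. Bergstra and J.~V. Tucker (1982): \emph{The completeness of the algebraic specification methods for computable data types}. Information and Control 54, 186--200.
\bibitem{BH74} W.~W. Boone and G. Higman (1974): \emph{An algebraic characterization of groups with soluble word problem}. Journal of the Australian Mathematical Society 18, 41--53.
\bibitem{ChZa97} A. Chagrov and M. Zakharyaschev (1997): \emph{Modal Logic}. Clarendon Press, Oxford.
\bibitem{CV58} W. Craig and R.~L. Vaught (1958): \emph{Finite axiomatizability using additional predicates}. Journal of Symbolic Logic 23, 289--308.
\bibitem{Dvo} L.~V. Dvorkin (2026): \emph{On interpretations of normal modal logics}. arXiv:2606.31871.
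\bibitem{French10} R. French (2010): \emph{Translational embeddings in modal logic}. Ph.D. thesis, Monash University.
\bibitem{Fri16} P. Fritz (2016): \emph{Post completeness in congruential modal logics}. In: Advances in Modal Logic 11, College Publications.
\bibitem{GH96} O. Gasquet and A. Herzig (1996): \emph{From classical to normal modal logics}. In H. Wansing, editor: Proof Theory of Modal Logic, Kluwer, 293--311.
\bibitem{Ger75} M. Gerson (1975): \emph{The inadequacy of the neighbourhood semantics for modal logic}. Journal of Symbolic Logic 40, 141--148.
\bibitem{GPV03} G. Goguadze, C. Piazza and Y. Venema (2003): \emph{Simulating polyadic modal logics by monadic ones}. Journal of Symbolic Logic 68, 419--462.
\bibitem{Hig61} G. Higman (1961): \emph{Subgroups of finitely presented groups}. Proceedings of the Royal Society of London A 262, 455--475.
\bibitem{Hug90} G.~E. Hughes (1990): \emph{Every world can see a reflexive world}. Studia Logica 49, 175--181.
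\bibitem{JT51} B. J\'onsson and A. Tarski (1951): \emph{Boolean algebras with operators. I}. American Journal of Mathematics 73, 891--939.
\bibitem{Kik15} S. Kikot (2015): \emph{A dichotomy for some elementarily generated modal logics}. Studia Logica 103. arXiv:1406.5700.
\bibitem{Kle52} S.~C. Kleene (1952): \emph{Finite axiomatizability of theories in the predicate calculus using additional predicate symbols}. Memoirs of the American Mathematical Society 10, 27--68.
\bibitem{KW99} M. Kracht and F. Wolter (1999): \emph{Normal monomodal logics can simulate all others}. Journal of Symbolic Logic 64, 99--138.
\bibitem{Kuz58} A.~V. Kuznetsov (1958): \emph{Algorithms as operations in algebraic systems}. Uspekhi Matematicheskikh Nauk 13(3), 240--241. In Russian.
\bibitem{Mak71} D. Makinson (1971): \emph{Some embedding theorems for modal logic}. Notre Dame Journal of Formal Logic 12, 252--254.
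\bibitem{nLab} nLab: \emph{Boone conjecture}, quoting F.~W. Lawvere (2002). \texttt{ncatlab.org/nlab/show/Boone+conjecture}.
\bibitem{OAI26} OpenAI (2026): \emph{Finite algebraic envelopes and the Boone--Higman conjecture}. Preprint, \texttt{github.com/openai/math}.
\bibitem{Thom75} S.~K. Thomason (1975): \emph{Reduction of tense logic to modal logic II}. Theoria 41, 154--169.
\bibitem{Zol00} E.~E. Zolin (2000): \emph{Embeddings of propositional monomodal logics}. Logic Journal of the IGPL 8, 861--882.
\end{thebibliography}

\end{document}
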